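\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\based}{\mathcal{T}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\rHH}{\widetilde{\mathbf{H}}}
\newcommand{\rC}{\widetilde{C}_*}
\newcommand{\GP}{\mathsf{P}}
\newcommand{\rS}{\overline{\Sigma}{}^{\infty}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Bar--cobar duality for operads of based spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

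\begin{abstract}
Ching and Salvatore showed that the bar construction on a reduced operad of based spaces is a cooperad. We show that this structure, once lifted to a comonoid for the composition product, determines the operad up to integral completion: the cobar construction on it, formed in based spaces, is the termwise Bousfield--Kan completion. No connectivity or finiteness assumption is needed, and unary operations are allowed provided that $\pi_0P(1)=S^0$. In particular, the bar construction is fully faithful on such operads with nilpotent terms. We also determine when the counit is an equivalence, and deduce that the operads whose terms have simply connected components are equivalent to the comonoids satisfying a condition on two Cotor groups. The main tool is the Goodwillie tower of the identity.
\end{abstract}

\maketitle

\section*{Introduction}

The main theorem of Ching's paper \cite{Ch05}, found independently by Salvatore \cite{Sa}, makes the simplicial bar construction $B(P)$ on a reduced operad $P$ of based spaces or spectra into a cooperad. This has been extended by Ward \cite{Wa} to certain non-reduced topological operads and, in homotopy coherent form, by Lurie \cite{Lu} to all augmented monoids. For spectra much more is known. Ching \cite{Ch12} proved that $B$ is an equivalence of homotopy theories, and his argument works in other stable settings \cite[Theorem~3.4]{He}. The subject of this paper is the corresponding unstable question. How much of an operad of \emph{spaces} does its bar construction retain, and which objects arise in this way?

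As a cooperad, $B(P)$ does not determine $P$, even if the terms of $P$ are simply connected (Example~\ref{ex:forget}). It has more structure, however. The cocomposition maps out of $B(P)(A)$, one for each partition of $A$, form a map into a product, and this map lifts up to homotopy to the wedge. Lurie's construction makes the lift coherent, so that $B(P)$ is a \emph{comonoid} for the same composition product for which $P$ is a monoid. Stably, finite wedges and products agree and the distinction disappears. The functor $B$ from operads to comonoids has a right adjoint, the cobar construction $\Omega$.

Call $P$ \emph{almost reduced} if $\pi_0P(1)=S^0$. This includes all reduced operads, and also the framed little discs operads. Our main result (Theorem~\ref{thm:unit}) is that, for every almost reduced operad of based spaces,
\[ \Omega B(P)(n)\simeq\widehat{P(n)}, \]
where $\widehat X$ is obtained by applying the Bousfield--Kan completion $\Z_\infty$ to each component of $X$. Thus $P\to\Omega B(P)$ is an equivalence precisely when the terms of $P$ are complete, for instance when their components are nilpotent. The commutative and associative operads, and the framed and unframed little $d$--discs operads for $d\neq2$, are all recovered as operads of spaces from their bar constructions. So are the spaces of maps into them.

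In the other direction, we determine for which almost reduced comonoids $Q$ the counit $B\Omega(Q)\to Q$ is an equivalence (Theorem~\ref{thm:counit}). Write $\Cotor_*(Q)$ for the homology of the algebraic cobar construction on the chains of $Q$. It follows (Corollary~\ref{cor:equivalence}) that $B$ is an equivalence of $\infty$--categories from the almost reduced operads whose terms have simply connected components to the almost reduced comonoids for which
\[ \Cotor_0(Q)\text{ is torsion-free and }\Cotor_1(Q)=0. \]
In particular, reduced operads with simply connected terms are equivalent to reduced comonoids with $2$--connected terms.

The closest unstable results known to us concern arity two, where the comonoid structure is the cogroup structure on $B(P)(2)=\Sigma P(2)$. If $P(2)$ is connected, our formula there is due to Hopkins \cite{Ho} and Bousfield \cite{Bo87}. Eldred \cite{El} relates it to the Goodwillie tower. Klein, Schw\"anzl and Vogt \cite{KSV} proved that a $2$--connected coherent cogroup is a suspension, and \cite{BH,FMW} contain related recognition principles. The difficulty in the operadic case is that the operads of most interest come from unbased spaces. Their terms have a disjoint basepoint and are never connected, so the usual connectivity estimates do not apply. We use instead Kan's description of cogroups in groups \cite{Kan} to remove the fundamental groups from the cosimplicial cobar construction. The Goodwillie tower of the identity then allows us to compute the totalization from its homology.

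\subsection*{Outline of the paper}
Section~\ref{sec:operads} recalls the bar and cobar constructions and compares the comonoid $B(P)$ with Ching's cooperad. Section~\ref{sec:alg} treats the algebraic case. Sections~\ref{sec:cosimp} and~\ref{sec:tower} are about cosimplicial spaces and do not mention operads. The main theorem is proved in Section~\ref{sec:unit} and its converse in Section~\ref{sec:counit}. Section~\ref{sec:examples} gives applications, and examples that show the limits of these results.

\subsection*{Future work}
Two questions are left open.
\begin{itemize}
\item The main theorem is false for arbitrary augmented operads (Example~\ref{ex:unary}). What is $\Omega B(P)$ in general?
\item When $\Cotor_1(Q)\neq0$, our criterion for the counit involves the completeness of $\Omega(Q)$. Can this be read off more directly from $Q$?
\end{itemize}

\section{Operads, cooperads and comonoids}\label{sec:operads}

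Except when comparing with \cite{Ch05} we work in $\infty$--categories, so limits, colimits and fibres are the homotopy ones. Let $\based$ be the $\infty$--category of based spaces and $\Ch$ the derived $\infty$--category of $\Z$. Homology has integer coefficients. A spectrum or chain complex is \emph{$q$--connective} if its homotopy, respectively homology, vanishes below degree $q$. It is \emph{connective} if it is $0$--connective.

\begin{definition}[Operads and comonoids]
A \emph{symmetric sequence} in $\based$ is a functor to $\based$ from nonempty finite sets and bijections. Symmetric sequences form a monoidal $\infty$--category under the composition product
\[ (M\circ N)(A)=\bigvee_{A=\coprod_{j\in J}A_j}M(J)\wedge\bigwedge_{j\in J}N(A_j). \]
The unit $I$ is $S^0$ concentrated in arity one. An \emph{operad} is an augmented monoid, and a \emph{comonoid} is a coaugmented comonoid, for this product. The same definitions apply in $\Ch$, and the reduced chains functor $\rC$ is monoidal.
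\end{definition}

The following is Lurie's bar--cobar adjunction \cite[5.2.2.17, 5.2.2.19]{Lu}. See also \cite[Section~3.4]{BCN} and \cite{Hor}.

\begin{prop}\label{prop:lurie}
In $\based$ and in $\Ch$ there is a functor $B$ from operads to comonoids, with a right adjoint $\Omega$. The underlying symmetric sequences are
\[ B(P)=|P^{\circ\bullet}|=I\circ_PI,\qquad \Omega(Q)=\Tot Q^{\circ\bullet}, \]
and the comultiplication on $B(P)$ is
\[ I\circ_PP\circ_PI\to I\circ_PI\circ_PI\simeq B(P)\circ B(P). \]
The construction is natural in monoidal functors. In particular $\rC B\simeq B\rC$, and the mate of this equivalence is a map of operads
\[ \theta\colon\rC\Omega(Q)\to\Omega(\rC Q) \]
given by the canonical map $\rC\Tot\to\Tot\rC$.
\end{prop}

Being a mate, $\theta$ is compatible with the units and counits of the two adjunctions. We next check that the comonoid structure refines the structure constructed in \cite{Ch05}.

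\begin{prop}\label{prop:compare}
Let $P$ be the realization of a strict reduced operad of based simplicial sets. For each partition $\{A_j\}_{j\in J}$ of $A$, the component
\[ B(P)(A)\to B(P)(J)\wedge\bigwedge_{j\in J}B(P)(A_j) \]
of the comultiplication is homotopic to the cocomposition map of \cite[Section~4.3]{Ch05}.
\end{prop}

\begin{proof}
By \cite[Section~4.2]{Ch05}, a point of $B(P)(A)$ is an $A$--labelled tree with root at height $0$ and leaves at height $1$, whose vertices have heights in between and labels in $P$. Place the three groups of levels of $P^{\circ p}\circ P\circ P^{\circ q}$ below, at and above height $1/2$. This identifies $I\circ_PP\circ_PI$ with $B(P)$, and shows that the comultiplication cuts a tree at height $1/2$ and rescales the pieces.

Let $1/2\leq a\leq1$. Suppose that a tree has, for each $j$, an edge with exactly the leaves $A_j$ above it, running from height $h_j$ to height $k_j$. Suppose also that $h_j<a$ and $k_j>b_j:=\max(h_j,1-a)$. Cut these edges, and rescale the heights of the vertices from $[0,a]$ to $[0,1]$ in the lower piece, and from $[b_j,1]$ to $[0,1]$ in the $j$th upper piece. Send all other trees to the basepoint. On each space of weightings this is the collapse map of an open embedding that varies continuously with $a$, and it is compatible with edge collapse. For $a=1/2$ it is the cut just described, and for $a=1$ it is Ching's ungrafting map.
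\end{proof}

\begin{definition}[Almost reduced objects]
An operad $P$ in $\based$ is \emph{almost reduced} if the unit $S^0\to P(1)$ is a bijection on $\pi_0$. A comonoid $Q$ is \emph{almost reduced} if both fibres of the counit $Q(1)\to S^0$ are simply connected. They are \emph{reduced} if these maps are equivalences.
\end{definition}

The augmentation of an almost reduced operad is unique, since $I$ is discrete. If $P$ is almost reduced, then $P(1)^{\wedge\bullet}$ is a disjoint union of two simplicial spaces, each with connected terms and contractible in degree zero. Hence $B(P)$ is almost reduced.

\begin{lemma}\label{lem:pi1}
Let $Q$ be an almost reduced comonoid.
\begin{enumerate}
\item Each $Q^{\circ k}(1)$ has two components, both simply connected.
\item For $n\geq2$, $Q(n)$ is a co-H-space, naturally in $Q$. The space $Q^{\circ k}(n)$ is connected, and the $k$ maps $Q(n)\to Q^{\circ k}(n)$ given by the coaugmentation identify its fundamental group with the free product of $k$ copies of $\pi_1Q(n)$.
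\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q(1)=U_+\vee V$ with $U$ and $V$ simply connected, and every smash power of $Q(1)$ has the same form. This proves (1).

Collapse all summands of $(Q\circ Q)(n)$ except $Q(n)\wedge Q(1)^{\wedge n}$ and $Q(1)\wedge Q(n)$, and apply the counit. This gives a natural counital map $Q(n)\to Q(n)\vee Q(n)$. In particular $Q(n)$ is connected. A summand of $Q^{\circ k}(n)$ with two factors of arity at least two is therefore simply connected. The remaining $k$ summands have the form $Q(n)\wedge(U'_+\vee V')$ with $U'$ and $V'$ connected, so they have the same fundamental group as $Q(n)$.
\end{proof}

\section{The algebraic bar and cobar constructions}\label{sec:alg}

Call an operad $A$ in $\Ch$ \emph{almost reduced} if it is connective and the unit $\Z\to H_0A(1)$ is an isomorphism. Call a comonoid $C=I\oplus\overline C$ \emph{almost reduced} if $\overline C(1)$ is $2$--connective and $C(n)$ is $1$--connective for $n\geq2$. The functors $\rC$ and $B$ preserve these conditions.

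The normalization $N^s$ of $C^{\circ\bullet}(n)$ is a sum over trees with $s$ levels, each level containing at least one factor from $\overline C$. At most $n-1$ of the levels contain a factor of arity greater than one. So if $C$ is almost reduced,
\begin{equation}\label{eq:estimate}
\Sigma^{-s}N^s\text{ is }\max(0,s-n+1)\text{--connective.}
\end{equation}
This complex is the fibre of $\Tot_s\to\Tot_{s-1}$, so $\Omega(C)$ is almost reduced.

\begin{prop}\label{prop:stable}
In $\Ch$, the functors $B$ and $\Omega$ are inverse equivalences between almost reduced operads and almost reduced comonoids.
\end{prop}

\begin{proof}
The reduced case is Ching's theorem, and we adapt the proof given in \cite[Theorem~3.4]{He}. It uses the extension of Proposition~\ref{prop:lurie} to modules \cite[Theorem~3.26]{BCN}. The functor $M\mapsto M\circ_AI$ from right $A$--modules to right $B(A)$--comodules has a right adjoint, with unit
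\[ \eta_M\colon M\to\Tot\bigl((M\circ_AI)\circ B(A)^{\circ\bullet}\bigr), \]
and $\eta_A$ is the unit $A\to\Omega B(A)$. If $A$ acts on $M$ through its augmentation, then $M\circ_AI\simeq M\circ B(A)$, and $\eta_M$ is an equivalence by an extra codegeneracy.

The source and target of $\eta_M$ are exact in $M$, and in arity $n$ they depend only on arities at most $n$. Both preserve connectivity, by the count that gave \eqref{eq:estimate}. The truncation of $A$ to arities at most $n$ and degrees less than $c$ is a finite extension of modules concentrated in one arity and one degree. On these $A$ acts through its augmentation, since $H_0A(1)=\Z$. So the cofibre of $\eta_A$ in arity $n$ is $c$--connective for every $c$, and the unit is an equivalence.

By the triangle identity it remains to show that $\Omega$ reflects equivalences. Suppose that $f\colon C\to C'$ first fails to be an equivalence in arity $n$, where its cofibre has lowest homology in degree $c$. On $N^1$ the induced map has this same cofibre. On $N^s$ its cofibre is $(c+2s-2)$--connective. Hence the cofibre of $\Omega(f)(n)$ has nonzero homology in degree $c-1$.
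\end{proof}

For $n\geq2$, projection to $\Tot_1=\Sigma^{-1}C(n)$ gives a natural map
\[ \sigma\colon H_0\Omega(C)(n)\to H_1C(n). \]
The \emph{decomposables} in an operad of abelian groups are the sums of partial composites of operations of arity at least two.

\begin{lemma}\label{lem:edge}
If $C$ is almost reduced, then $\sigma$ is onto and its kernel consists of the decomposables.
\end{lemma}

\begin{proof}
We may assume that $C=B(A)$. Let $A'$ be the quotient of the operad $H_0A$ that is $\Z$ in arity one, $H_0A(n)$ modulo decomposables in arity $n$, and zero otherwise. The skeletal filtration shows that $B(A)\to B(A')$ is an isomorphism on $H_1$ in arity $n$. For $B(A')$ the map $\sigma$ is an isomorphism, because in arity $n$ only $N^1$ is nonzero. By naturality and Proposition~\ref{prop:stable}, the map $\sigma$ for $B(A)$ is isomorphic to $H_0A(n)\to A'(n)$.
\end{proof}

\section{Homology of cosimplicial spaces}\label{sec:cosimp}

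In this section and the next, spaces are unbased. We regard a space as a constant cosimplicial space. We write $[\bullet]$ for the cosimplicial set $k\mapsto\{0,\dots,k\}$.

\begin{definition}[Pro-homology]
For a cosimplicial chain complex $Z^\bullet$, let $\HH_i(Z^\bullet)$ be the pro-abelian group $\{H_i\Tot_sZ^\bullet\}_s$. For a cosimplicial space put $\HH_i(X^\bullet)=\HH_i(C_*X^\bullet)$, and define $\rHH_i(X^\bullet)$ using the fibre of $C_*X^\bullet\to\Z$. A \emph{homology equivalence} is a map inducing isomorphisms on all $\HH_i$. We call $X^\bullet$ \emph{connective} if $\HH_i(X^\bullet)=0$ for $i<0$. We call it \emph{tame} if, in addition, every $\HH_i(X^\bullet)$ is pro-constant. The constant value is then $H_i\Tot C_*X^\bullet$, and we denote it by $H_i(X^\bullet)$.
\end{definition}

Put $E^2_{s,t}=\pi^sH_tZ^\bullet$, of total degree $t-s$. Recall that a tower of groups is \emph{Mittag-Leffler} if it is pro-isomorphic to a tower of surjections.

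\begin{lemma}\label{lem:ss}
If $E^2$ vanishes in total degree $i$, then $\HH_i(Z^\bullet)=0$, the tower $\HH_{i+1}(Z^\bullet)$ is Mittag-Leffler, and the image of its limit in $H_{i+1}Z^0$ is $E^2_{0,i+1}$.
\end{lemma}

\begin{proof}
The tower $\HH_i$ is pro-isomorphic to the tower of images $D_{s,i}$ of $H_i\Tot_{s+1}\to H_i\Tot_s$. We have $D_{0,i}=E^2_{0,i}$, and the derived exact couple gives exact sequences
\[ E^2_{s,s+i}\to D_{s,i}\to D_{s-1,i}\to E^2_{s+1,s+i}. \]
Apply these for $i$ and for $i+1$.
\end{proof}

The normalization of the free abelian group on $[\bullet]$ is the contractible complex $\Z\xrightarrow{\cong}\Z$. So the Eilenberg--Zilber theorem and Lemma~\ref{lem:ss} give
\begin{equation}\label{eq:acyclic}
\HH_*(X^\bullet\times[\bullet])=0\quad\text{for every }X^\bullet.
\end{equation}

The next lemma is standard. Compare the treatment of polynomial functors and finite totalizations in \cite[Section~3]{BM}.

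\begin{lemma}\label{lem:towers}
The following hold for spectra, and likewise for chain complexes.
\begin{enumerate}
\item For cosimplicial spectra $E_1^\bullet,\dots,E_r^\bullet$, the towers $\{\Tot_s(\bigwedge_iE_i^\bullet)\}$ and $\{\bigwedge_i\Tot_sE_i^\bullet\}$ are pro-equivalent, naturally and compatibly with permutations.
\item Let $\{Y_s\}$ be a tower of spectra, each bounded below, with $\{H_iY_s\}$ pro-zero for $i<q$. Then $\{\tau_{\geq q}Y_s\}\to\{Y_s\}$ is a pro-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c_sE^\bullet$ be the right Kan extension of the restriction of $E^\bullet$ to degrees at most $s$, and put $W_{t,s}=\Tot_t(\bigwedge_ic_sE_i^\bullet)$. For $s\geq t$ this is $\Tot_t(\bigwedge_iE_i^\bullet)$. The normalization of $c_sE_i^\bullet$ vanishes above degree $s$, so that of the smash product vanishes above degree $rs$. For $t\geq rs$, therefore, $W_{t,s}$ is the full totalization. Computed one variable at a time, this is $\bigwedge_i\Tot_sE_i^\bullet$. Both towers are thus cofinal in $\{W_{t,s}\}$.

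(2) By universal coefficients, $\colim_tH^i(Y_t;A)=0$ for $i<q$ and every abelian group $A$. Since $\tau_{<q}Y_s$ has a finite Postnikov tower, the map $Y_t\to\tau_{<q}Y_s$ is null for large $t$. So $\{\tau_{<q}Y_s\}$ is pro-zero.
\end{proof}

By (2), a tower of bounded below complexes with zero pro-homology can be made arbitrarily highly connected. It therefore keeps zero pro-homology when tensored with a tower that is pro-equivalent to a uniformly bounded below one. With (1) this gives two K\"unneth statements. A product of homology equivalences between connective cosimplicial spaces is a homology equivalence. A product of tame cosimplicial spaces is tame, and
\begin{equation}\label{eq:kunneth}
\Tot C_*X^\bullet\otimes\Tot C_*Y^\bullet\simeq\Tot C_*(X^\bullet\times Y^\bullet).
\end{equation}
In particular, $\Tot C_*X^\bullet$ is a cocommutative coalgebra if $X^\bullet$ is tame.

Now let $C$ be any connective cocommutative coalgebra in the homotopy category of $\Ch$ such that $H_0C$ has a basis $\Lambda$ of grouplike elements. For $x\in\Lambda$, the coefficient of $x$ is a map $C\to\Z$ that is idempotent for convolution. It splits off a summand $M_x$ from each comodule $M$. The coaction $M\to M\otimes\Z[\Lambda]$ shows that $H_*M=\bigoplus_xH_*M_x$. The summand $C_x$ is a subcoalgebra, and $C_x=\Z\oplus\overline C_x$ with $\overline C_x$ $1$--connective.

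\begin{lemma}\label{lem:local}
Regard $\Z$ as a left $C$--comodule by means of $x$, and form the cobar construction $M\otimes C^{\otimes\bullet}$ on $M$ and $\Z$. The inclusion of $M_x\otimes C_x^{\otimes\bullet}$ induces an isomorphism on $E^2$. Hence $E^2$ is the cohomology of a complex with terms $H_*(M_x\otimes\overline C_x^{\otimes j})$.
\end{lemma}

\begin{proof}
We work in the homotopy category. The cobar resolutions $C_x^{\otimes(\bullet+1)}$ and $C^{\otimes(\bullet+1)}$ of $\Z$ consist of retracts of cofree left $C$--comodules, and both split when the coaction is forgotten. By the comparison theorem of relative homological algebra, the inclusion is a chain homotopy equivalence of complexes of comodules. Now apply the cotensor product with $M$, which is an additive functor on retracts of cofree comodules.
\end{proof}

\begin{cor}\label{cor:EM}
Let $Y$ have simply connected components, and let $F$ be the fibre of a map $K\to Y$ over a point $y$. Then the map $F\to K\times Y^{\times\bullet}$ to the cobar construction is a homology equivalence.
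\end{cor}

\begin{proof}
By Lemma~\ref{lem:local} we may replace $Y$ with the component of $y$, and $K$ with the preimage of that component. The claim is then the theorem of Eilenberg and Moore \cite{EM}. The towers are pro-constant because $E^2_{s,t}=0$ for $t<2s$.
\end{proof}

The last construction of this section will remove the fundamental groups found in Lemma~\ref{lem:pi1}.

\begin{definition}[The graphs $\Gamma^\bullet$]\label{def:graphs}
Let $D$ be a set with basepoint $1$, put $D^\circ=D\setminus\{1\}$, and let $G$ be the free group on $D^\circ$. Define $\Gamma^\bullet$ to be the pushout of
\[ \{1\}\leftarrow D^\circ\times[\bullet]\to D^\circ. \]
So $\Gamma^k$ is a graph with vertex set $D$, and with edges $(d,0),\dots,(d,k)$ from $1$ to each $d\in D^\circ$. The loops $(d,i-1)(d,i)^{-1}$ identify $\pi_1\Gamma^k$ with the free product of $k$ copies of $G$. The cosimplicial group $\pi_1\Gamma^\bullet$ is the one associated to the comultiplication
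\[ \nabla\colon G\to G*G,\qquad \nabla(d)=d'd''\quad(d\in D), \]
where the primes indicate the two copies of $G$.
\end{definition}

The Magnus expansion $d\mapsto1+x_d$ embeds $G$, and also its pronilpotent completion $\widehat G$, in the ring of integral power series in noncommuting variables $x_d$ \cite[Chapter~5]{MKS}.

\begin{lemma}\label{lem:cocycle}
The solutions of $\nabla(g)=g'g''$, either in $G$ or in $\widehat G$, are the elements of $D$.
\end{lemma}

\begin{proof}
Write $g=\sum c_{d_1\dots d_m}x_{d_1}\cdots x_{d_m}$. We have $\nabla(x_d)=x_d'+x_d''+x_d'x_d''$. For $m\geq2$, the coefficient of $x''_{d_1}x'_{d_2}\cdots x'_{d_m}$ is $c_{d_1\dots d_m}$ in $\nabla(g)$ and zero in $g'g''$. So $g=1+\sum c_dx_d$. The coefficients of $x_d'x_e''$ now give $c_dc_e=\delta_{de}c_d$. Hence $g$ is $1$ or some $1+x_d$.
\end{proof}

\begin{prop}\label{prop:cover}
For any map $X^\bullet\to\Gamma^\bullet$, let $X_d^\bullet$ be the fibre over the vertex $d$. Then $\coprod_{d\in D}X^\bullet_d\to X^\bullet$ is a homology equivalence and induces an equivalence of totalizations.
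\end{prop}

\begin{proof}
If $G^\bullet$ is a cosimplicial group with $G^0=1$, then $\Tot K(G^\bullet,1)$ is the discrete set of cocycles in $G^1$. So $D\to\Tot\Gamma^\bullet$ is an equivalence by Lemma~\ref{lem:cocycle}. Since $\Tot$ preserves pullbacks, the second claim follows.

Put $Y^\bullet=\coprod_{d\in D^\circ}X_d^\bullet$. Pulling back the pushout that defines $\Gamma^\bullet$ expresses $X^\bullet$ as the pushout of $X_1^\bullet\leftarrow Y^\bullet\times[\bullet]\to Y^\bullet$. The first claim follows from the Mayer--Vietoris sequence and \eqref{eq:acyclic}.
\end{proof}

\section{Totalizations and the Goodwillie tower of the identity}\label{sec:tower}

Let $\GP_rX$ be the $r$th stage of the Goodwillie tower of the identity functor of unbased spaces, and let $\GP_\infty X$ be the limit. Write $\partial_r$ for the $r$th derivative of the identity, $\rS X$ for the fibre of $\Sigma^\infty_+X\to S$, and
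\[ \Phi_r(E)=(\partial_r\wedge E^{\wedge r})_{h\Sigma_r}. \]
We use the following facts.
\begin{itemize}
\item The spectrum $\partial_r$ is a wedge of spheres of dimension $1-r$ \cite{Jo}.
\item The map $X\to\GP_\infty X$ is an equivalence if $X$ is simply connected \cite{Go}.
\item We have $\GP_0X=*$, and $\GP_1X$ is the fibre of $\Omega^\infty\Sigma^\infty_+X\to\Omega^\infty S$ over $1$. There are natural fibre sequences
\[ \GP_rX\to\GP_{r-1}X\to\Omega^\infty\Sigma\Phi_r(\rS X). \]
\end{itemize}
For unbased spaces, the fibre sequence with an $r$--homogeneous base is \cite[Theorem~6.1.2.4]{Lu}. The base has the stated form because a homogeneous functor from unbased to based spaces is determined by its restriction to based spaces \cite[Theorems~2.1 and~4.1]{Go}.

\begin{prop}\label{prop:invariance}
\leavevmode
\begin{enumerate}
\item A homology equivalence between connective cosimplicial spaces induces an equivalence on $\Tot\GP_\infty$.
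\item Let $q\geq1$. Suppose that $\rHH_i(X^\bullet)=0$ for $i<q$ and that $\rHH_q(X^\bullet)$ is Mittag-Leffler. Then $\Tot\GP_\infty X^\bullet$ is nonempty and $(q-1)$--connected, and the Hurewicz map
\[ \pi_q\Tot\GP_\infty X^\bullet\to\pi_q\Tot\GP_1X^\bullet\to\lim\rHH_q(X^\bullet) \]
is onto.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y_s=\Tot_s\rS X^\bullet$. Since $\Tot_s$ is a finite limit, Lemma~\ref{lem:towers}(1) gives
\[ \Tot\Phi_r(\rS X^\bullet)\simeq L_r:=\lim_s\Phi_r(Y_s). \]
So we have natural fibre sequences
\begin{equation}\label{eq:layers}
\Tot\GP_rX^\bullet\to\Tot\GP_{r-1}X^\bullet\to\Omega^\infty\Sigma L_r.
\end{equation}

(1) Let $Y_s\to Y_s'$ be induced by the given map, with cofibre $W_s$. The cofibre of $\Phi_r(Y_s)\to\Phi_r(Y_s')$ has a natural finite filtration with quotients
\[ (\partial_r\wedge Y_s^{\wedge a}\wedge W_s^{\wedge b})_{h(\Sigma_a\times\Sigma_b)},\qquad a+b=r,\ b\geq1. \]
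By Lemma~\ref{lem:towers}(2), up to pro-equivalence we can make the $Y_s$ $(-1)$--connective and the $W_s$ as highly connected as we wish. The limits of these quotients therefore vanish, and the map induces an equivalence on each $L_r$. Now use \eqref{eq:layers} and induction on $r$.

(2) By Lemma~\ref{lem:towers}(2) we may assume that each $Y_s$ is $q$--connective. Then $\Phi_r(Y_s)$ is $(r(q-1)+1)$--connective, and so $q$--connective. Its group $\pi_q$ is either zero or $(\pi_{1-r}\partial_r\otimes(\pi_qY_s)^{\otimes r})_{\Sigma_r}$, so these groups form a Mittag-Leffler tower. Hence $L_r$ is $q$--connective. By \eqref{eq:layers}, every map in the tower $\{\Tot\GP_rX^\bullet\}_r$ is $q$--connected. The limit is therefore nonempty and $(q-1)$--connected, and its $\pi_q$ maps onto $\pi_qL_1$. This in turn maps onto $\lim_s\pi_qY_s=\lim\rHH_q(X^\bullet)$.
\end{proof}

\begin{definition}[Completion]
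For a space $X$ with components $X_i$, put $\widehat X=\coprod_i\Z_\infty X_i$. We say that $X$ is \emph{complete} if $X\to\widehat X$ is an equivalence. Spaces with nilpotent components are complete \cite{BK}.
\end{definition}

For connected $X$, the first part of the next lemma is a theorem of Arone and Kankaanrinta \cite{AK}. We give a proof that covers the other spaces we need.

\begin{lemma}\label{lem:completion}
For nonempty $X$ there is a natural equivalence $\GP_\infty X\simeq\widehat X$ under $X$. If $K$ is complete and $Y$ has simply connected components, then the nonempty fibres of any map $K\to Y$ are complete.
\end{lemma}

\begin{proof}
All spaces in this proof are nonempty, and each step uses Proposition~\ref{prop:invariance}(1).

\emph{Products.} By \eqref{eq:acyclic}, the inclusion of a cosimplicial space in its termwise join with $[\bullet]$ is a homology equivalence. Joining twice gives a homology equivalence $X\to X^\bullet$ with each $X^k$ simply connected. So $\GP_\infty X\simeq\Tot X^\bullet$. The product of two such maps is a map of the same kind. Hence $\GP_\infty$ preserves finite products.

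\emph{Fibres.} Suppose that $Y$ has simply connected components and that $Y\to\GP_\infty Y$ is an equivalence. Let $F$ be a fibre of $K\to Y$. By Corollary~\ref{cor:EM},
\begin{equation}\label{eq:fibre}
\GP_\infty F\simeq\Tot(\GP_\infty K\times Y^{\times\bullet})\simeq\operatorname{fib}(\GP_\infty K\to Y).
\end{equation}
Taking $K=*$ and $Y$ simply connected shows that $\GP_\infty$ fixes connected loop spaces.

\emph{Connected spaces.} The Bousfield--Kan resolution $X\to\Z^{\bullet+1}X$ acquires an extra codegeneracy on taking homology, so it is a homology equivalence. If $X$ is connected, its terms are connected loop spaces. Hence $\GP_\infty X\simeq\Tot\Z^{\bullet+1}X=\Z_\infty X$.

\emph{Discrete spaces.} The map $D\to\Gamma^\bullet$ is a homology equivalence by Proposition~\ref{prop:cover}, so $\GP_\infty D\simeq\Tot\Z_\infty\Gamma^\bullet$. For a free group $G$ we have $\Z_\infty K(G,1)\simeq K(\widehat G,1)$ \cite[IV.5.3]{BK}. So this totalization is the set of cocycles in $\widehat G$, which is $D$ by Lemma~\ref{lem:cocycle}.

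We can now apply \eqref{eq:fibre} to $X\to\pi_0X$, which gives the first claim. It follows that \eqref{eq:fibre} holds whenever $Y$ has simply connected components, which gives the second.
\end{proof}

The rest of this section is needed only in Section~\ref{sec:counit}. It proves a convergence theorem, in the spirit of Bousfield's \cite{Bo87}, for totalizations with arbitrarily many components.

Let $X^\bullet$ be a tame cosimplicial space whose terms have simply connected components. Put $Z=\Tot X^\bullet$ and $C=\Tot C_*X^\bullet$. We assume that
\begin{equation}\label{eq:points}
H_0(X^\bullet)\text{ is torsion-free and generated by the classes of points of }Z.
\end{equation}
These classes are grouplike, and distinct grouplike elements of the coalgebra $H_0C\otimes\mathbb Q$ are linearly independent. So they form a basis of $H_0C$, and Lemma~\ref{lem:local} applies to $C$.

\begin{lemma}\label{lem:key}
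Let $K\to Z$ be a map, let $M$ be the cofibre of $C_*K\to C$, and let $x$ be a point of $K$. Let $F^k$ be the fibre of $K\to X^k$ over the image of $x$. Suppose that $M_x$ is $(q+1)$--connective, where $q\geq0$. Then $\rHH_i(F^\bullet)=0$ for $i<q$, the tower $\rHH_q(F^\bullet)$ is Mittag-Leffler, and the homology suspension maps its limit onto $H_{q+1}M_x$.
\end{lemma}

\begin{proof}
Let $M^k$ be the cofibre of $C_*K\to C_*X^k$. The homology suspension $\Sigma\rC F^k\to M^k$ is a coaugmentation, in the $j$--direction, of the bicosimplicial complex $M^k\otimes(C_*X^k)^{\otimes j}$. For fixed $k$ it is an isomorphism on pro-homology, by Corollary~\ref{cor:EM} for the maps $K\to X^k$ and $X^k\to X^k$. For fixed $j$, the pro-homology in the $k$--direction is constant and equal to $H_*(M\otimes C^{\otimes j})$, by \eqref{eq:kunneth}. Taking partial totalizations in both directions, we get
\[ \rHH_i(F^\bullet)\cong\HH_{i+1}(M\otimes C^{\otimes\bullet}). \]
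Under this isomorphism the homology suspension becomes the projection to $\Tot_0=M$.

The complex $M_x\otimes\overline C_x^{\otimes j}$ is $(q+1+j)$--connective. So by Lemma~\ref{lem:local}, the $E^2$--term of $M\otimes C^{\otimes\bullet}$ vanishes in total degrees at most $q$, and $E^2_{0,q+1}=H_{q+1}M_x$. Now apply Lemma~\ref{lem:ss}.
\end{proof}

\begin{prop}\label{prop:convergence}
Let $X^\bullet$ and $Z$ be as above, and assume \eqref{eq:points}.
\begin{enumerate}
\item If $H_1(X^\bullet)=0$, then the components of $Z$ are simply connected.
\item If $Z$ is complete, then $Z\to X^\bullet$ is a homology equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
For a point $x$ of $Z$, write $\Omega_xX^\bullet$ for the termwise loop space at $x$. This is the fibre in Lemma~\ref{lem:key} for $K=\{x\}$, in which case $M_x=\overline C_x$. Its terms are complete.

(1) Lemma~\ref{lem:key} applies with $q=1$. So $\Omega_xZ=\Tot\Omega_xX^\bullet$ is connected, by Proposition~\ref{prop:invariance}(2).

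(2) Lemma~\ref{lem:key} applies to $K=\{x\}$ with $q=0$. So the suspension $\Sigma\Omega_xX^\bullet$ satisfies the hypothesis of Proposition~\ref{prop:invariance}(2) with $q=1$, and both maps in
\[ \pi_1\Tot\GP_\infty(\Sigma\Omega_xX^\bullet)\to\lim\rHH_1(\Sigma\Omega_xX^\bullet)\to H_1C_x \]
are onto. The second is induced by the evaluation map $\Sigma\Omega_xX^\bullet\to X^\bullet$. Since $\Tot\GP_\infty X^\bullet\simeq Z$, naturality shows that the Hurewicz map $\pi_1(Z,x)\to H_1C_x$ is onto.

Choose one point of $Z$ for each basis element of $H_0C$, and let $K$ be the union of the components of these points. Then $K$ is complete, $H_0K\to H_0C$ is an isomorphism, and $H_1K\to H_1C$ is onto. So the cofibre $M$ of $C_*K\to C$ is $2$--connective.

Suppose that $M$ is $(q+1)$--connective for some $q\geq1$. Let $x$ be one of the chosen points, and let $F^\bullet$ be as in Lemma~\ref{lem:key}. Each $F^k$ is complete by Lemma~\ref{lem:completion}. By Lemma~\ref{lem:key} and Proposition~\ref{prop:invariance}(2), the group $\pi_q\Tot F^\bullet$ maps onto $H_{q+1}M_x$. But $\Tot F^\bullet$ is the fibre of the inclusion $K\to Z$ over $x$, which is contractible. Hence $H_{q+1}M=\bigoplus_xH_{q+1}M_x=0$.

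By induction $M=0$, so $K\to X^\bullet$ is a homology equivalence. Finally, $K\to Z$ is an equivalence by Proposition~\ref{prop:invariance}(1).
\end{proof}

\section{The cobar construction on a bar construction}\label{sec:unit}

We return to based spaces. For an almost reduced comonoid $Q$, put
\[ \Cotor_i(Q)(n)=H_i\bigl(\Omega(\rC Q)(n)\bigr). \]
By Proposition~\ref{prop:stable}, $\Cotor_*(B(P))\cong\widetilde H_*P$ for an almost reduced operad $P$.

\begin{lemma}\label{lem:replace}
Let $Q$ be an almost reduced comonoid and put $X^\bullet=Q^{\circ\bullet}(n)$. Then $X^\bullet$ is tame, with reduced homology $\Cotor_*(Q)(n)$. There is a homology equivalence $\widetilde X^\bullet\to X^\bullet$ that induces an equivalence of totalizations, and such that each $\widetilde X^k$ has simply connected components. The operad $\Omega(Q)$ is almost reduced.
\end{lemma}

\begin{proof}
Tameness follows from \eqref{eq:estimate}.

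For $n=1$ take $\widetilde X^\bullet=X^\bullet$. By Lemma~\ref{lem:pi1}(1) this is a disjoint union of two cosimplicial spaces with simply connected terms. Both are tame, and both have $H_0=\Z$ because $\Cotor_0(Q)(1)=\Z$. Their totalizations are connected by Proposition~\ref{prop:invariance}(2), so $\Omega(Q)$ is almost reduced.

Let $n\geq2$. By Lemma~\ref{lem:pi1}(2), $\pi_1X^\bullet$ is the cosimplicial group associated to a counital, coassociative comultiplication $\nabla\colon G\to G*G$ on $G=\pi_1Q(n)$. Kan \cite{Kan} proved that such a group is free on the nontrivial elements of the set
\[ D=\{g\in G:\nabla(g)=g'g''\}. \]
So the first Postnikov section of $X^\bullet$ is the cosimplicial graph $\Gamma^\bullet$ of Definition~\ref{def:graphs}. The fibres $X_d^k$ of $X^k\to\Gamma^k$ are simply connected. By Proposition~\ref{prop:cover} we can take $\widetilde X^\bullet=\coprod_{d\in D}X_d^\bullet$.
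\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:unit}
Let $P$ be an almost reduced operad of based spaces. For every $n$ there is an equivalence
\[ \Omega B(P)(n)\simeq\widehat{P(n)} \]
that identifies the unit of the adjunction with the completion map. In particular, $P\to\Omega B(P)$ is an equivalence of operads if and only if every $P(n)$ is complete.
\end{thm}

\begin{proof}
Take $Q=B(P)$ in Lemma~\ref{lem:replace}. The unit gives a map $P(n)\to X^\bullet$. By Proposition~\ref{prop:lurie}, its effect on reduced homology is that of the unit $\rC P\to\Omega B(\rC P)$. So it is a homology equivalence, by Proposition~\ref{prop:stable}. It lifts to $\widetilde X^\bullet$, which has the same totalization, and the lift is again a homology equivalence. Consider the square
\[ \begin{array}{ccc}
P(n)&\longrightarrow&\Tot\widetilde X^\bullet\\
\downarrow&&\downarrow\\
\GP_\infty(P(n))&\longrightarrow&\Tot\GP_\infty\widetilde X^\bullet.
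\end{array} \]
The top map is the unit. The bottom map is an equivalence by Proposition~\ref{prop:invariance}(1). By Lemma~\ref{lem:completion}, the right-hand map is an equivalence and the left-hand map is the completion.
\end{proof}

\begin{cor}\label{cor:ff}
Let $P$ and $P'$ be almost reduced operads, and suppose that the terms of $P$ are complete. Then
\[ \Map(P',P)\to\Map(B(P'),B(P)) \]
is an equivalence. In particular, $B$ is fully faithful on almost reduced operads whose terms have nilpotent components. \qed
\end{cor}

\section{Recognizing bar constructions}\label{sec:counit}

To study the counit we need two more facts about comonoids. The first provides the points required by \eqref{eq:points}. The second is a Whitehead theorem, which needs proof because the spaces $Q(n)$ are usually not nilpotent.

\begin{lemma}\label{lem:points}
For every almost reduced comonoid $Q$, the map $\theta_*\colon\widetilde H_0\Omega(Q)\to\Cotor_0(Q)$ is onto.
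\end{lemma}

\begin{proof}
In arity one the target is generated by the unit. Let $n\geq2$, assume the claim in lower arities, and use the notation of the proof of Lemma~\ref{lem:replace}. The projection $\widetilde X^\bullet\to D$ induces
\[ \rho\colon H_0(X^\bullet)\cong H_0(\widetilde X^\bullet)\to\Z[D]\cong H_0(\Gamma^\bullet). \]
Projection to $\Tot_1$ gives an isomorphism $\widetilde H_0(\Gamma^\bullet)\to H_1\Gamma^1$, and $H_1X^1\cong H_1\Gamma^1$. So on reduced homology $\rho$ is isomorphic to the map $\sigma$ of Lemma~\ref{lem:edge}. Hence $\rho$ is onto and its kernel consists of the decomposables. Since $\theta$ is a map of operads, the induction hypothesis shows that this kernel is generated by elements $[z]-[*]$ with $z\in\Omega(Q)(n)$. Each such $z$ lies in $\Tot X_1^\bullet$, because $\rho[z]=\rho[*]$.

Let $d\in D^\circ$. The chains on $X_d^\bullet$ are a summand of those on $\widetilde X^\bullet$. So $X_d^\bullet$ is tame, and the augmentation $H_0(X_d^\bullet)\to\Z$ is a summand of $\rho$. This augmentation is onto because $\rho$ is. It is injective because the kernel of $\rho$ lies in $H_0(X_1^\bullet)$. By Proposition~\ref{prop:invariance}(2) there is a point $z_d$ in $\Tot X_d^\bullet$. The elements $[z_d]-[*]$, together with the kernel of $\rho$, generate $\Cotor_0(Q)(n)$.
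\end{proof}

\begin{lemma}\label{lem:whitehead}
A map $f\colon Q\to Q'$ of almost reduced comonoids that induces isomorphisms in homology is an equivalence.
\end{lemma}

\begin{proof}
In arity one all components are simply connected. Let $n\geq2$, $Y=Q(n)$ and $Y'=Q'(n)$. On fundamental groups $f$ respects $\nabla$, so it is induced by a map between the based sets $D$ of Kan's theorem. This map is a bijection, since $f$ is an isomorphism on $H_1$. So we can identify both fundamental groups with one free group $G$.

Suppose that $Y\to Y'$ is not an equivalence, and let $M$ be the lowest nonzero relative homology group of the universal covers. The coinvariants $M_G$ form a homology group of $(Y',Y)$, so they vanish. That is, $M=JM$, where $J$ is the augmentation ideal of $\Z G$.

Consider the cover of $(Y'\vee Y',Y\vee Y)$ with group $G\times G$. In the degree of $M$ its homology is $(M\otimes\Z G)\oplus(\Z G\otimes M)$. The co-H-structure of Lemma~\ref{lem:pi1} therefore induces a map $M\to M\otimes\Z G$ that is equivariant for the diagonal action on the target. By counitality, its composite with the augmentation $M\otimes\Z G\to M$ is the identity. The diagonal module is isomorphic to $A\otimes\Z G$, where $A$ is $M$ with the trivial action. So $M$ embeds in
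\[ \bigcap_kJ^k(A\otimes\Z G)=\ker\Bigl(A\otimes\Z G\to\prod_kA\otimes\Z G/J^k\Bigr). \]
This kernel vanishes for $A=\Z/p$ and for $A=\Z$, because $G$ is residually a finite $p$--group for every prime $p$. The groups $\Z G/J^k$ are free abelian, so the kernel is left exact in $A$ and commutes with directed unions. It therefore vanishes for all $A$, contradicting $M\neq0$.
\end{proof}

\begin{thm}\label{thm:counit}
Let $Q$ be an almost reduced comonoid of based spaces. The counit $B\Omega(Q)\to Q$ is an equivalence if and only if $\Cotor_0(Q)$ is torsion-free and the terms of $\Omega(Q)$ are complete.

If $\Cotor_0(Q)$ is torsion-free and $\Cotor_1(Q)=0$, then the terms of $\Omega(Q)$ have simply connected components, so the counit is an equivalence.
\end{thm}

\begin{proof}
Put $P=\Omega(Q)$. If the counit is an equivalence, then so is the unit of $P$, by the triangle identity. The terms of $P$ are then complete by Theorem~\ref{thm:unit}, and $\Cotor_0(Q)\cong\widetilde H_0P$ is free.

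Conversely, suppose that $\Cotor_0(Q)$ is torsion-free. By Lemma~\ref{lem:points}, the cosimplicial space $\widetilde X^\bullet$ of Lemma~\ref{lem:replace} satisfies \eqref{eq:points} in each arity. Its totalization is $P(n)$. If $\Cotor_1(Q)=0$, the components of $P(n)$ are simply connected by Proposition~\ref{prop:convergence}(1). Whenever the terms of $P$ are complete, Proposition~\ref{prop:convergence}(2) shows that $\theta$ is an equivalence. On chains, the counit is the composite
\[ \rC B(P)\simeq B(\rC P)\xrightarrow{B(\theta)}B\Omega(\rC Q)\to\rC Q, \]
whose last map is an equivalence by Proposition~\ref{prop:stable}. Lemma~\ref{lem:whitehead} completes the proof.
\end{proof}

\begin{cor}\label{cor:equivalence}
The functors $B$ and $\Omega$ restrict to inverse equivalences of $\infty$--categories between:
\begin{enumerate}
\item almost reduced operads with complete terms, and almost reduced comonoids $Q$ for which $\Cotor_0(Q)$ is torsion-free and $\Omega(Q)$ has complete terms;
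\item almost reduced operads whose terms have simply connected components, and almost reduced comonoids $Q$ for which $\Cotor_0(Q)$ is torsion-free and $\Cotor_1(Q)=0$;
\item reduced operads with $P(n)$ simply connected for all $n\geq2$, and reduced comonoids with $Q(n)$ $2$--connected for all $n\geq2$.
\end{enumerate}
The subcategories in (1) are the largest subcategories of almost reduced objects on which the adjunction is an equivalence.
\end{cor}

\begin{proof}
Parts (1) and (2), and the last statement, follow from Theorems~\ref{thm:unit} and~\ref{thm:counit} and the isomorphism $\Cotor_*(B(P))\cong\widetilde H_*P$.

Let $n\geq2$. If $P$ is as in (3), the simplicial space $P^{\circ\bullet}(n)$ has simply connected terms and is contractible in degree zero. Its realization is therefore $2$--connected. If $Q$ is as in (3), the normalization $N^s$ of $\rC Q^{\circ\bullet}(n)$ is $3s$--connective and $N^0=0$. So $\Cotor_i(Q)(n)=0$ for $i\leq1$, and (3) follows from (2).
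\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Partition posets and little discs]
The partition poset complexes $\Delta(n)$, whose duals are the derivatives of the identity, form the bar construction on the commutative operad \cite[Section~8]{Ch05}. Theorem~\ref{thm:unit} recovers that operad from them without stabilizing:
\[ \Tot\Delta^{\circ\bullet}(n)\simeq S^0\quad\text{for all }n\geq1. \]

Now let $P$ be the little $d$--discs operad, or its $SO(d)$--framed version, with a disjoint basepoint and without arity zero. For $d\neq2$ the components of its terms are nilpotent. So $P\simeq\Omega B(P)$, and the operad $P$ and the comonoid $B(P)$ have equivalent spaces of automorphisms. For $d=2$, a component of $P(3)$ has $S^1\vee S^1$ as a factor, so the unit is not an equivalence.
\end{example}

For a based space $X$, let $P_X$ be the reduced operad with $P_X(2)=X$, carrying the trivial $\Sigma_2$--action, and with $P_X(n)=*$ for $n\geq3$.

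\begin{example}[The cooperad structure is not enough]\label{ex:forget}
Ungrafting identifies $B(P_X)(n)$ with a wedge of copies of $(\Sigma X)^{\wedge(n-1)}$ indexed by binary trees. Under this identification Ching's cocomposition maps are projections. So the cooperad depends only on $\Sigma X$. The spaces $S^2\times S^2$ and $S^2\vee S^2\vee S^4$ thus give equivalent cooperads. By Corollary~\ref{cor:ff} they give inequivalent comonoids.
\end{example}

\begin{example}[The counit can fail]
Let $X=S^1\vee S^1$ and $Q=B(P_X)$. Then $\Cotor_0(Q)$ is torsion-free, and $\Omega(Q)(2)\simeq K(\widehat G,1)$ with $G$ free of rank two. Bousfield \cite{Bo77} showed that $H_2(\widehat G)\neq0$. So in arity two the counit $\Sigma K(\widehat G,1)\to S^2\vee S^2$ is not an equivalence. The connectivities in Corollary~\ref{cor:equivalence}(3) therefore cannot be lowered by one.
\end{example}

\begin{example}[A condition in arity one is needed]\label{ex:unary}
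Let $\pi$ be the group of order two. Let $X$ be the smash product of the Moore space $S^1\cup_3e^2$ with the circle on which $\pi$ acts by reflection. Then $X$ is simply connected, and its based homotopy orbit space $X_{h\pi}$ is contractible. Define an operad by $P(1)=\pi_+$, $P(2)=X$ and $P(n)=*$ for $n\geq3$. Here $\pi$ acts as given on the output and trivially on the inputs. Then $I\circ_{\pi_+}P\simeq I$ as right $P$--modules, so
\[ B(P)\simeq(I\circ_{\pi_+}P)\circ_PI\simeq I\circ_{\pi_+}I. \]
This is concentrated in arity one. Hence $\Omega B(P)(2)$ is contractible, although $P(2)$ is complete and not contractible.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK} G Arone, M Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, Fields Inst. Commun. 19 (1998) 1--30.

\bibitem{BH} J\,R Blomquist, J\,E Harper, \emph{Higher stabilization and higher Freudenthal suspension}, Trans. Amer. Math. Soc. 375 (2022).

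\bibitem{Bo77} A\,K Bousfield, \emph{Homological localization towers for groups and $\Pi$--modules}, Mem. Amer. Math. Soc. 186 (1977).

\bibitem{Bo87} A\,K Bousfield, \emph{On the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 109 (1987) 361--394.

\bibitem{BK} A\,K Bousfield, D\,M Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer (1972).

\bibitem{BCN} L Brantner, R Campos, J Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem{BM} L Brantner, A Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem{Ch05} M Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. 9 (2005) 833--934.

\bibitem{Ch12} M Ching, \emph{Bar-cobar duality for operads in stable homotopy theory}, J. Topol. 5 (2012) 39--80.

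\bibitem{EM} S Eilenberg, J\,C Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. 40 (1966) 199--236.

\bibitem{El} R Eldred, \emph{Cosimplicial models for the limit of the Goodwillie tower}, Algebr. Geom. Topol. 13 (2013) 1161--1182.

\bibitem{FMW} O Flynn-Connolly, J\,M Moreno-Fern\'andez, F Wierstra, \emph{A recognition principle for iterated suspensions as coalgebras over the little cubes operad}, arXiv:2210.00839.

\bibitem{Go} T\,G Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003) 645--711.

\bibitem{He} G Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem{Ho} M\,J Hopkins, \emph{Formulations of cocategory and the iterated suspension}, Ast\'erisque 113--114 (1984) 212--226.

\bibitem{Hor} F H\"ormann, \emph{Lectures on bar and cobar}, arXiv:2507.15133.

\bibitem{Jo} B Johnson, \emph{The derivatives of homotopy theory}, Trans. Amer. Math. Soc. 347 (1995) 1295--1321.

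\bibitem{Kan} D\,M Kan, \emph{On monoids and their dual}, Bol. Soc. Mat. Mexicana 3 (1958) 52--61.

\bibitem{KSV} J\,R Klein, R Schw\"anzl, R\,M Vogt, \emph{Comultiplication and suspension}, Topology Appl. 77 (1997) 1--18.

\bibitem{Lu} J Lurie, \emph{Higher algebra} (2017).

\bibitem{MKS} W Magnus, A Karrass, D Solitar, \emph{Combinatorial group theory}, Interscience (1966).

\bibitem{Sa} P Salvatore, \emph{Configuration operads, minimal models and rigidity}, PhD thesis, University of Oxford (1998).

\bibitem{Wa} B\,C Ward, \emph{Intertwining for semi-direct product operads}, arXiv:1801.00970.

\end{thebibliography}

\end{document}
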